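\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
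\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Campana points without spectral theory]{Counting Campana points on wonderful compactifications without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chow, Loughran, Takloo-Bighash and Tanimoto on Campana points of bounded height on wonderful compactifications, including the leading constant. The proof needs neither automorphic spectral theory nor adelic mixing, and it applies in every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT,Pey,BT} predicts how many rational points of bounded height lie on a Fano variety. For the wonderful compactification of an adjoint semi-simple group it was proved in \cite{STT} by the spectral decomposition of the height zeta function, and in \cite{GMO} by adelic mixing. Both proofs rest on bounds for matrix coefficients: those of Oh \cite{Oh} in higher rank, and bounds towards the Ramanujan conjecture in rank one. Mixing can also be deduced from the classification of measures invariant under unipotent flows \cite{EO,GO,GTT}.

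The conjecture was extended to Campana points in \cite{PSTV}, and further in \cite{Moe}. Chow, Loughran, Takloo-Bighash and Tanimoto \cite{CLTT} used the spectral method to treat wonderful compactifications in rank at least two, and they proposed a general formula for the leading constant. The recent preprint \cite{TTT} counts rational points on general equivariant compactifications of semi-simple groups, but leaves Campana conditions aside. Here we reprove the theorem of \cite{CLTT} without spectral decomposition, decay estimates or measure classification. Their place is taken by the Borel--Cantelli lemma and an ergodicity statement, which we prove directly.

\subsection{The main result}
Let $X$ be the wonderful compactification of a non-trivial connected semi-simple adjoint group $G$ over a number field $F$. Attach an integer $m_\alpha\ge1$ to each $F$-irreducible component $D_\alpha$, $\alpha\in\cA$, of $X\setminus G$, and put $D_\epsilon=\sum_\alpha(1-1/m_\alpha)D_\alpha$. Finiteness of the $m_\alpha$ is the klt condition. Fix a finite set $S$ of places containing the archimedean ones, and a regular projective model $\cX$ of $X$ over $\cO_{F,S}$.

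A point is a \emph{Campana point} if, at each $v\notin S$, its intersection multiplicity with the closure of each $D_\alpha$ is zero or at least $m_\alpha$. It is a \emph{geometric Campana point} \cite{SS} if the same holds for each geometric component of $D_\alpha$. The two notions agree when the support of $D_\epsilon$ has strict normal crossings over $F$, as the definition of a Campana orbifold requires. For outer forms they can differ. Both occur in \cite{CLTT}, in Definition~3.1 and Proposition~4.5 respectively, so we treat both. For either notion, write $G(F)_\epsilon\subset G(F)$ and $G(F_v)_\epsilon\subset G(F_v)$ for the global and local sets.

Let $L$ be a big line bundle on $X$ with a smooth adelic metric, let $H$ be the associated height, and put
\[
N(B)=\#\{\gamma\in G(F)_\epsilon: H(\gamma)\le B\}.
\]

\begin{theo}\label{main}
Suppose that every $G(F_v)_\epsilon$ is non-empty. Then there is $c>0$ such that
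\[
N(B)=cB^a(\log B)^{b-1}(1+o(1)),\qquad B\to\infty,
\]
with $a$ and $b$ as in Section~\ref{sec:invariants}. Here $a=a((X,D_\epsilon),L)$. Moreover $b=b(F,(X,D_\epsilon),L)$ for geometric Campana points, and also for Campana points if the support of $D_\epsilon$ has strict normal crossings over $F$.
\end{theo}

This is \cite[Theorem~1]{CLTT} without the hypothesis on the rank. If a local set is empty then $N(B)=0$, and the predicted constant vanishes too. For Campana points without strict normal crossings, $b$ can exceed $b(F,(X,D_\epsilon),L)$. This phenomenon was found for norm forms in \cite{Str}, and our value of $b$ is the one predicted in \cite{Moe}.

\subsection{The leading constant}
When $L$ is adjoint rigid and $b=b(F,(X,D_\epsilon),L)$, we show that $c$ is the constant of \cite[Conjecture~8.3]{CLTT}; see Theorem~\ref{thm:constant}. More generally, $c$ is given by an adelic integral whenever $L$ is saturated in the sense of \cite{GMO} (Theorem~\ref{thm:saturated}). For the remaining $L$, which the conjectural formula does not cover, $c$ is a convergent sum of such constants over the fibres of a projection.

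\subsection{Methodology}
As in \cite{DRS,EM,GMO}, we compare $N(B)$ with the integral of a matrix coefficient $\langle g\Phi,\Phi\rangle$ of $L^2(G(F)\backslash G(\A))$ over the adelic Campana points $g$ of height at most $B$. Automorphic characters give the main term. The difficulty is to show that $\langle g\Psi,\Phi\rangle$ is small when $\Psi$ is orthogonal to them.

We need this only for typical $g$. If $\Phi$ is fixed by $G(\cO_v)$, then $g^{-1}\Phi$ is fixed by $g_v^{-1}G(\cO_v)g_v$. As $B\to\infty$ the components $g_v$ become independent, and at split places they are non-integral with probability $\gg1/q_v$. By the Borel--Cantelli lemma, the groups $g_v^{-1}G(\cO_v)g_v$ almost surely generate an unbounded subgroup of $G(\A)$. It is therefore enough to know that the vectors fixed by such a subgroup are orthogonal to $\Psi$. No rate and no uniformity are involved.

This statement, Theorem~\ref{thm:ergodic}, is a weak consequence of adelic mixing. We prove it in about a page, using the polynomial divergence of unipotent orbits in the manner of Ratner's early work on horocycle flows \cite{Rat82,Rat83}. To our knowledge, the new points are this direct proof and the observation that so weak a statement suffices. A related idea, that averaging at many primes contracts an $L^2$-norm, is used for solvable groups in \cite{TTT}. Our local volume computations follow \cite{CT}, and the reduction to saturated bundles follows \cite{GMO}. Unlike the spectral method, the argument gives no meromorphic continuation of the height zeta function.

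\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:Campana} collect the results we quote and set up the problem. Sections~\ref{sec:heights} and~\ref{sec:I} compute local and adelic volumes. The new argument is in Section~\ref{sec:II}. We deduce Theorem~\ref{main} in Section~\ref{sec:count} and identify the constant in Section~\ref{sec:constant}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Number fields}
We write $\A$ and $\A_f$ for the adeles and finite adeles of $F$. At a finite place $v$ we have the ring of integers $\cO_v\subset F_v$, a uniformizer $\varpi_v$, and the order $q_v$ of the residue field. We fix embeddings $\bar F\subset\bar F_v$ and corresponding Frobenius elements $\sigma_v\in\Gal(\bar F/F)$.

\subsection{Algebraic groups}
The group $G$ is the product of its $F$-simple factors, each of the form $\Res_{F'/F}G'$ with $G'$ absolutely simple and adjoint. Fix a finite Galois extension $E/F$ which splits $G$. A tilde denotes the simply connected cover, and $G(\A)^+$ is the image of $\tilde G(\A)$ in $G(\A)$. We use the following classical facts.
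\begin{itemize}
\item The space $Y=G(F)\backslash G(\A)$ has finite volume \cite[Theorem~5.5]{PR}.
\item Weak approximation: $G(F)$ is dense in $\prod_{v\in T}G(F_v)$ for every finite set $T$ \cite[Theorem~7.8]{PR}.
\item Strong approximation: if $G'$ is isotropic at a place $w'$ of $F'$, then $\tilde G'(F')\tilde G'(F'_{w'})$ is dense in $\tilde G'(\A_{F'})$ \cite[Theorem~7.12]{PR}.
\item Simplicity: if $G'$ splits over a field $k\supset F'$, then every non-trivial normal subgroup of $G'(k)$ contains the image of $\tilde G'(k)$ \cite{Tits}.
\end{itemize}
We normalize the Haar measure $\mathrm dg=\prod_v\mathrm dg_v$ so that $Y$ and almost all $G(\cO_v)$ have volume~$1$. The group $G(\A)$ acts on $L^2(Y)$ by $(g\xi)(y)=\xi(yg)$.

\subsection{Automorphic characters}\label{sec:characters}
The group $G(\A)^+$ contains the identity components at the archimedean places. It also contains all commutators, since the commutator map of $G$ factors through $\tilde G$. So for a compact open subgroup $K\subset G(\A_f)$ the subgroups $G(\A)^+K$ and
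\[
G_K=G(F)G(\A)^+K
\]
are open and normal. The quotient $Q=G(\A)/G_K$ is abelian, and it is finite because $Y$ has finite volume.

Let $\Br_eG$ be the group of classes in $\Br G$ which vanish over $\bar F$ and at the identity. By \cite[Corollary~2.11]{LTT}, an application of Poitou--Tate duality, the formula
\begin{equation}\label{eq:Brauer}
\chi=\prod_v\chi_v,\qquad \chi_v(g)=e^{2\pi i\inv_v\fb(g)},
\end{equation}
identifies the classes $\fb\in\Br_eG$ with the continuous finite order characters of $G(\A)$ trivial on $G(F)$. We call these \emph{automorphic characters}. They are trivial on $G(\A)^+$, since $\Br_e\tilde G=0$ \cite[Lemme~6.9]{San}.

\subsection{Two analytic tools}
The first is Delange's Tauberian theorem \cite[Th\'eor\`eme~III]{Del}. Let $\nu$ be a measure on $[t_0,\infty)$ with $t_0>0$, let $a>0$, and let $b\ge1$ be an integer. Suppose that $\int t^{-s}\dd\nu$ converges for $\Re s>a$, and that $(s-a)^b\int t^{-s}\dd\nu$ extends holomorphically to a neighbourhood of $\Re s\ge a$, with value $C\ne0$ at $a$. Then
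\[
\nu([t_0,B])\sim\frac{C}{a(b-1)!}B^a(\log B)^{b-1}.
\]

The second is Doob's maximal inequality. Let $w$ be a finite place and $x\colon F_w\to G(F_w)$ a continuous homomorphism. By a \emph{ball} we mean a subgroup $I=\varpi_w^k\cO_w$ with $k\in\Z$. The averages over the compact groups $x(I)$ are conditional expectations on $Y$ for nested $\sigma$-algebras. Hence, for measurable $\cE\subset Y$ and $\eta>0$,
\begin{equation}\label{eq:Doob}
\vol\Bigl\{y\in Y:\ \sup_I\frac{\vol\{t\in I: yx(t)\in\cE\}}{\vol I}>\eta\Bigr\}\le\frac{\vol\cE}{\eta}.
\end{equation}

\section{Campana points on the wonderful compactification}\label{sec:Campana}

\subsection{The wonderful compactification}
We recall some facts from \cite{DP} and \cite[Section~5]{STT}. The variety $X$ is smooth and projective, it carries an action of $G\times G$, and its formation commutes with products. Over $E$ the boundary is a strict normal crossings divisor with geometrically irreducible components $D_\beta$, $\beta\in\Delta$. For each $J\subset\Delta$, the points lying on exactly the $D_\beta$ with $\beta\in J$ form one non-empty orbit of $G\times G$, which we call a stratum. We regard $\cA$ as the set of Galois orbits on $\Delta$, so that $D_\alpha=\sum_{\beta\in\alpha}D_\beta$.

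The $D_\alpha$ form a basis of $\Pic(X)_\Q$ and generate the effective cone. If $\omega$ is an invariant volume form on $G$, then
\[
\operatorname{div}\omega=-\sum_\alpha(\kappa_\alpha+1)D_\alpha,\qquad L\sim_\Q\sum_\alpha\lambda_\alpha D_\alpha,\qquad \kappa_\alpha,\lambda_\alpha>0.
\]
Fix a section $f$ of some power $L^{\otimes k}$ with divisor $k\sum\lambda_\alpha D_\alpha$. For $\beta\in\alpha$ we write $m_\beta,\kappa_\beta,\lambda_\beta$ for $m_\alpha,\kappa_\alpha,\lambda_\alpha$.

\subsection{Campana points}\label{sec:conditions}
Choose a finite set $S_0\supset S$ outside which $E/F$ is unramified, $\vol G(\cO_v)=1$, and the above data spread out. Thus $\cX$ is smooth with an action of $G\times G$, and its boundary has relative normal crossings with geometrically irreducible strata. Also the metric comes from the model, the divisors of $f$ and $\omega$ have no vertical part, and $G$ becomes a Chevalley group over the integers of $E$. We call the places outside $S_0$ \emph{good}, and put $K_v=G(\cO_v)$ for them.

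For good $v$ and $g\in G(F_v)$, let $\bn_v(g)\in\Z_{\ge0}^\Delta$ be the vector of intersection multiplicities of $g$ with the $D_\beta$. It is fixed by $\sigma_v$, depends only on $K_vgK_v$, and vanishes exactly when $g\in K_v$. We have $g\in G(F_v)_\epsilon$ if and only if $\bn_v(g)\in\cM$, where $\cM\subset\Z_{\ge0}^\Delta$ is defined by
\[
\sum_{\beta\in\alpha}n_\beta\notin(0,m_\alpha)\ \text{ for all }\alpha,\qquad\text{or by}\qquad n_\beta\notin(0,m_\beta)\ \text{ for all }\beta,
\]
for Campana points and geometric Campana points respectively.

At a finite place $v\in S_0$, the condition depends only on the reduction of the point modulo a fixed power of $\varpi_v$. It therefore defines an open and closed subset $X(F_v)_\epsilon$ of $X(F_v)$. We use nothing else about it, and we prove Theorem~\ref{main} for \emph{arbitrary} non-empty open and closed sets $X(F_v)_\epsilon$ at these places. Such a set meets $G(F_v)$, which is dense in $X(F_v)$. There is no condition at the archimedean places. Let $\delta_v$ be the indicator function of $G(F_v)_\epsilon$, and put $\delta=\prod_v\delta_v$.

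\subsection{The exponents}\label{sec:invariants}
The coefficient of $D_\alpha$ in $sL+K_X+D_\epsilon$ is $s\lambda_\alpha-\kappa_\alpha-1/m_\alpha$. The least $s$ making this class effective is thus
\[
a=a((X,D_\epsilon),L)=\max_\alpha\frac{\kappa_\alpha+1/m_\alpha}{\lambda_\alpha}.
\]
Let $\cA(L)$ be the set of $\alpha$ attaining the maximum. The minimal face of the effective cone containing $aL+K_X+D_\epsilon$ has codimension $b(F,(X,D_\epsilon),L)=\#\cA(L)$. We call $L$ \emph{saturated} if every $F$-simple factor of $G$ contributes an element to $\cA(L)$.

Put $\ell_\bn(s)=\sum_\beta n_\beta(s\lambda_\beta-\kappa_\beta)$. For non-zero $\bn\in\cM$ we have
\begin{equation}\label{eq:ell}
\ell_\bn(a)\ge\sum_\beta n_\beta/m_\beta\ge1.
\end{equation}
We define $b$ to be the number of Galois orbits on the finite set
\[
\cM(L)=\{\bn\in\cM:\ell_\bn(a)=1\}.
\]
For geometric Campana points, with $(\be_\beta)$ the standard basis,
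\begin{equation}\label{eq:standard}
\cM(L)=\{m_\beta\be_\beta:\beta\in\alpha\in\cA(L)\},\qquad b=\#\cA(L).
\end{equation}
For Campana points, $\cM(L)$ consists of the vectors which are supported on a single $\alpha\in\cA(L)$ and have sum $m_\alpha$. So \eqref{eq:standard} still holds unless some $\alpha\in\cA(L)$ has $m_\alpha>1$ and $\#\alpha>1$. In that case $D_\alpha$ is singular and $b>\#\cA(L)$. This proves the assertions about $a$ and $b$ in Theorem~\ref{main}.

\section{Height functions}\label{sec:heights}

The local heights $H_v(g)=\|f(g)\|_v^{-1/k}$ extend $H$ to a function $\prod_vH_v$ on $G(\A)$. At good places $H_v(g)=q_v^{\sum\lambda_\beta n_\beta}$, where $\bn=\bn_v(g)$. Since each $X(F_v)$ is compact, $H$ is bounded below by a positive constant.

\begin{lem}\label{lem:invariance}
The functions $H$ and $\delta$ are bi-invariant under a compact open subgroup $K=\prod_vK_v$ of $G(\A_f)$, with $K_v=G(\cO_v)$ at good places. For each $r>1$ there is a compact symmetric neighbourhood $U=U_\infty\times K\subset G_K$ of the identity such that
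\[
r^{-1}H(g)\le H(ugu')\le rH(g),\qquad\delta(ugu')=\delta(g)\qquad(u,u'\in U,\ g\in G(\A)).
\]
\end{lem}

\begin{proof}
Only the places in $S_0$ need attention. The divisor of $f$ is invariant under $G\times G$. Hence $H_v(ugu')/H_v(g)$ extends to a continuous function of $(u,g,u')\in G(F_v)\times X(F_v)\times G(F_v)$, equal to $1$ when $u=u'=1$. For finite $v$ this function is locally constant, and so is $\delta_v(ugu')-\delta_v(g)$. The lemma follows from the compactness of $X(F_v)$.
\end{proof}

We fix this $K$ from now on.

\begin{lem}\label{lem:volume}
\begin{enumerate}
\item There is $a'<a$ such that $H_v^{-s}$ is integrable on $G(F_v)$ for all $v$ and all $s>a'$.
\item Uniformly in good $v$ and in $\sigma_v$-fixed $\bn\in\Z_{\ge0}^\Delta$,
\[
\vol\{g\in G(F_v):\bn_v(g)=\bn\}=q_v^{\sum\kappa_\beta n_\beta}\bigl(1+O(q_v^{-1/2})\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subset\Delta$ index the components through a point of $X(F_v)$, and put $e=\dim X-\#J$. From each orbit $\theta$ of $\Gal(\bar F_v/F_v)$ on $J$ choose a component, with field of definition $F_\theta$ over $F_v$ and local equation $x_\theta$. By normal crossings, the $x_\theta$ extend to a chart with values in $\prod_\theta F_\theta\times F_v^e$. With $|\cdot|_\theta$ the normalized absolute value of $F_\theta$, we have in this chart
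\[
H_v^{-s}|\omega|_v\asymp\prod_\theta|x_\theta|_\theta^{s\lambda_\theta-\kappa_\theta-1}\dd x.
\]
Since $a\lambda_\beta-\kappa_\beta\ge1/m_\beta>0$ for all $\beta$, part (1) follows by compactness.

For (2), let $J$ be the support of $\bn$. By the Lang--Weil estimate, the corresponding stratum has $q_v^e(1+O(q_v^{-1/2}))$ points over the residue field. Above each of them, the same coordinates taken over $\cO_v$ identify the residue disc with $\prod_\theta\varpi_v\cO_{F_\theta}\times(\varpi_v\cO_v)^e$. Here $|\omega|_v=\prod_\theta|x_\theta|_\theta^{-\kappa_\theta-1}\dd x$, where the rings of integers have measure $1$. The part of the disc where $\bn_v=\bn$ thus has measure
\[
q_v^{-e}\,q_v^{\sum\kappa_\beta n_\beta}\prod_\theta(1-q_v^{-\#\theta}).
\]
This proves (2) for the Haar measure $|\omega|_v$. Dividing by the case $\bn=0$ gives it for $\mathrm dg_v$.
\end{proof}

\section{Height integrals I: automorphic characters}\label{sec:I}

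For an automorphic character $\chi$ put
\[
Z_v(s,\chi)=\int_{G(F_v)}\delta_v\chi_vH_v^{-s}\dd g_v,\qquad Z(s,\chi)=\int_{G(\A)}\delta\chi H^{-s}\dd g=\prod_vZ_v(s,\chi).
\]
By Lemma~\ref{lem:volume}(1), each $Z_v(s,\chi)$ is holomorphic for $\Re s>a'$. Also $Z_v(a,1)>0$, since $G(F_v)_\epsilon$ is open and non-empty.

\subsection{Hecke characters}
Let $\fb$ correspond to $\chi$ under \eqref{eq:Brauer}, and let $E'\supset E$ be a finite Galois extension of $F$ over which $\fb$ vanishes. At the generic point, $\fb$ gives a class in $H^2(\Gal(E'/F),E'(X)^\times)$. For $\bn\in\Z_{\ge0}^\Delta$ with stabilizer $\Gal(E'/F_\bn)$, restrict this class to the stabilizer and apply the map $\sum_\beta n_\beta\ord_{D_\beta}$. The result lies in
\[
H^2(\Gal(E'/F_\bn),\Z)=\operatorname{Hom}(\Gal(E'/F_\bn),\Q/\Z).
\]
Composing with $x\mapsto e^{2\pi ix}$ gives a character $\chi_\bn$, which we also view as a Hecke character of $F_\bn$. Clearly $\chi_{j\bn}=\chi_\bn^j$ for $j\ge1$. For $\beta\in\alpha$, the character $\chi_{\be_\beta}$ is by definition the residue of $\fb$ along $D_\alpha$, up to a sign convention.

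\begin{lem}\label{lem:character}
For almost all $v$ and all $g\in G(F_v)$ we have $\chi_v(g)=\chi_\bn(\sigma_v)$, where $\bn=\bn_v(g)$.
\end{lem}

\begin{proof}
Let $\cO'$ be the ring of integers of $E'F_v$. For almost all $v$ it is unramified over $\cO_v$, and $\fb$ extends to a class on $G_{\cO_v}$ which vanishes on $G_{\cO'}$. Let $R$ be the local ring of $\cX_{\cO_v}$ at the reduction of $g$, and let $x\in R$ be an equation of the boundary. The ring $R'=R\otimes_{\cO_v}\cO'$ is regular and local, hence factorial. So $\Pic R'[1/x]=0$, and $\fb$ is represented on $R[1/x]$ by a $2$-cocycle of $\Gal(E'F_v/F_v)$ with values in $R'[1/x]^\times$.

Every $h\in R'[1/x]^\times$ is a unit of $R'$ times a monomial in local equations of the $D_\beta$. Hence $h(g)$ has valuation $\sum_\beta n_\beta\ord_{D_\beta}h$. The invariant of $\fb(g)$ is obtained by applying the valuation to the cocycle and evaluating the resulting character at $\sigma_v$. This gives the formula.
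\end{proof}

\subsection{The Euler product}

\begin{prop}\label{prop:Euler}
For a finite set of places $T$ and $\Re s>a$ we have
\[
\prod_{v\notin T}Z_v(s,\chi)=\varphi_{T,\chi}(s)\prod_{\bn\in\cM(L)/\Gal}L(\ell_\bn(s),\chi_\bn),
\]
where the Euler product $\varphi_{T,\chi}$ converges absolutely and is holomorphic on $\Re s>a-\eta$ for some $\eta>0$, and $\varphi_{T,1}(a)>0$.
\end{prop}

\begin{proof}
By \eqref{eq:ell}, $\ell_\bn(a)$ grows linearly with $\bn$, and $\ell_\bn(a)>1$ for non-zero $\bn\in\cM\setminus\cM(L)$. So for small $\eta$, for $\Re s>a-\eta$ and for almost all $v$, Lemmas~\ref{lem:volume}(2) and~\ref{lem:character} give
\[
Z_v(s,\chi)=1+\sum_{\bn\in\cM(L),\ \sigma_v\bn=\bn}\chi_\bn(\sigma_v)q_v^{-\ell_\bn(s)}+O(q_v^{-1-\eta}).
\]
The $\sigma_v$-fixed vectors in the orbit of $\bn$ correspond to the places of $F_\bn$ of degree one over $v$. Hence the Euler factor at $v$ of the product of $L$-functions has the same expansion, and the quotient is $1+O(q_v^{-1-\eta})$. For $\chi=1$ and $s=a$ all the factors are positive.
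\end{proof}

In particular $(s-a)^b\prod_{v\notin T}Z_v(s,\chi)$ is holomorphic on $\Re s>a-\eta$. Its value at $a$ is positive if $\chi=1$, and it is zero unless $\chi_\bn=1$ for all $\bn\in\cM(L)$.

\subsection{Adelic volumes}
Let $V(B)$ be the volume of $\{g\in G(\A):\delta(g)=1,\ H(g)\le B\}$, and let $\nu_B$ be the uniform probability measure on this set. Let $V_K(B)$ be the volume of its intersection with $G_K$. Finally, let $\mu_v$ be the probability measure $Z_v(a,1)^{-1}\delta_vH_v^{-a}\dd g_v$.

\begin{coro}\label{cor:volume}
\begin{enumerate}
\item We have $V(B)\asymp B^a(\log B)^{b-1}$ for large $B$.
\item If $T$ is finite and $\phi\ge0$ is a bounded measurable function of $(g_v)_{v\in T}$, then $\int\phi\dd\nu_B\to\int\phi\prod_{v\in T}\mathrm d\mu_v$.
\item We have $|Q|\,V_K(B)\sim cB^a(\log B)^{b-1}$, where
\begin{equation}\label{eq:c}
c=\frac1{a(b-1)!}\sum_{\chi\in\hat Q}\lim_{s\to a}(s-a)^bZ(s,\chi)>0.
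\end{equation}
\end{enumerate}
\end{coro}

\begin{proof}
For (1) and (2), apply Delange's theorem to the images under $H$ of $\delta\dd g$ and $(1+\phi)\delta\dd g$. Since $\sum_{\chi\in\hat Q}Z(s,\chi)=|Q|\int_{G_K}\delta H^{-s}\dd g$, the same theorem gives (3) once we know that $c>0$.

Let $Q_v$ be the image of $G(F_v)_\epsilon$ in $Q$. Suppose that $\chi\in\hat Q$ is trivial on almost all $Q_v$. Let $q_v$ be large and let $\bn$ be fixed by $\sigma_v$. For $j=\max m_\alpha$, the vectors $j\bn$ and $(j+1)\bn$ lie in $\cM$, and they are values of $\bn_v$ by Lemma~\ref{lem:volume}(2). Lemma~\ref{lem:character} gives $\chi_\bn(\sigma_v)^j=\chi_\bn(\sigma_v)^{j+1}=1$, so $\chi_\bn(\sigma_v)=1$. Thus $\chi_v=1$ for almost all $v$, and $\chi=1$ by weak approximation.

It follows that the elements lying in infinitely many $Q_v$ generate the finite group $Q$. Since $1\in Q_v$ for good $v$, there is a finite set $T$ such that $\prod_{v\in T}G(F_v)_\epsilon\to Q$ is surjective. Its fibres are open and non-empty. Integrating first over the places in $T$, we get
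\[
\int_{G_K}\delta H^{-s}\dd g\gg\prod_{v\notin T}Z_v(s,1)\gg(s-a)^{-b}\qquad(a<s<a+1).\qedhere
\]
\end{proof}

\section{Height integrals II: matrix coefficients}\label{sec:II}

\subsection{Polynomial divergence}
Fix a good place $w$ which splits completely in $E$, and let $x_1,\dots,x_d\colon F_w\to G(F_w)$ be the root subgroups. Embed $G$ in a special linear group, and let $\|\cdot\|$ be the maximum of the $w$-adic absolute values of the entries of a matrix.

\begin{lem}\label{lem:shear}
There are $\eta>0$ and a compact set $\Omega\subset G(F_w)\setminus\{1\}$ with the following property. For every $u\in G(F_w)$ with $0<\|u-1\|<1$, there are an index $i$ and a ball $I$ such that $x_i(-t)ux_i(t)\in\Omega$ for a proportion at least $\eta$ of $t\in I$.
\end{lem}

\begin{proof}
As $G$ has trivial centre, $u$ fails to commute with some root subgroup $x_i$. Then $p(t)=x_i(-t)ux_i(t)-1$ is a non-constant polynomial of bounded degree with $\|p(0)\|<1$. After rescaling $t$, we may assume that $\varpi_w\cO_w$ is the largest ball on which $\|p\|<1$. All norms on polynomials of bounded degree are equivalent, so the coefficients of $p$ are bounded by a constant $C\ge1$ independent of $u$.

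On $I=\cO_w$ we therefore have $\|p\|\le C$, and $p$ is $C$-Lipschitz. Some $t_0\in I$ has $\|p(t_0)\|\ge1$, and then $\|p(t)\|\ge1$ whenever $|t-t_0|_w<1/C$. So we can take $\Omega=\{g\in G(F_w):1\le\|g-1\|\le C\}$ and $\eta=1/(Cq_w)$.
\end{proof}

\subsection{Invariant vectors}

\begin{thm}\label{thm:ergodic}
Suppose that $G$ is $F$-simple. Let $v_1,v_2,\dots$ be distinct good places, and let $j_n\in G(F_{v_n})\setminus K_{v_n}$. Then every $\xi\in L^2(Y)$ fixed by all the $j_n$ is fixed by $G(\A)^+$.
\end{thm}

\begin{proof}
We may assume that $v_n\ne w$ for all $n$, so that the $j_n$ commute with $G(F_w)$.

\emph{Step 1: smoothing.} We prove the conclusion for the whole closed subspace
\[
\mathcal R=\{\xi\in L^2(Y):j_n\xi\to\xi\}.
\]
An element of $G(\A)$ with finitely many non-trivial components commutes with almost all $j_n$, so it preserves $\mathcal R$. Such elements are dense, so $G(\A)$ preserves $\mathcal R$. By convolution, continuous functions are dense in $\mathcal R$, and we may assume that $\xi\in\mathcal R$ is continuous. Choose a dense sequence $(h_k)_{k\ge1}$ in $G(\A)$ and define a continuous pseudometric on $Y$ by
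\[
\rho(y,y')=\sum_k2^{-k}\min\bigl(1,|\xi(yh_k)-\xi(y'h_k)|\bigr).
\]
Since each $h_k\xi$ lies in $\mathcal R$, we have $\int_Y\rho(y,yj_n)\dd y\to0$.

\emph{Step 2: there are $z\in Y$ and $g\in\Omega$ with $\rho(z,zg)=0$.} Put $\theta=\frac12(1+3d/\eta)^{-1}$, and fix a compact set $Y_0\subset Y$ of volume greater than $1-\theta$. Let $\varepsilon>0$, and let $W$ be a neighbourhood of the identity whose elements $u$ satisfy $\|u_w-1\|<1$ and $u_v\in K_v$ for all good $v$. For large $n$ the set
\[
\cE_n=\{y\in Y: yj_n\notin Y_0\ \text{ or }\ \rho(y,yj_n)>\varepsilon\}
\]
has volume less than $\theta$. Call $y$ \emph{$n$-typical} if $y\notin\cE_n$ and if, for all $i$ and all balls $I$, the proportion of $t\in I$ with $yx_i(t)\in\cE_n$ is at most $\eta/3$. By \eqref{eq:Doob}, the $n$-typical points have volume at least $1/2$ for large $n$. So some $y=G(F)h$ is $n$-typical for infinitely many $n$. For these $n$ the points $yj_n$ lie in the compact set $Y_0$. Hence two such indices $n\ne n'$ satisfy
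\[
yj_{n'}=yj_nu,\qquad u\in W.
\]
Write $u=u_wu^w$, where $u^w$ is trivial at $w$. We claim that $u_w\ne1$. Indeed, $\gamma hj_{n'}=hj_nu$ for some $\gamma\in G(F)$, so $u_w=h_w^{-1}\gamma h_w$. If $u_w=1$ then $\gamma=1$. The component of $u$ at $v_{n'}$ is then $j_{n'}\notin K_{v_{n'}}$, contradicting $u\in W$.

Take $i$ and $I$ from Lemma~\ref{lem:shear} applied to $u_w$. As $\eta>2\eta/3$, there is $t\in I$ with
\[
g=x_i(-t)u_wx_i(t)\in\Omega\qquad\text{and}\qquad y'=yx_i(t)\notin\cE_n\cup\cE_{n'}.
\]
Put $z=y'j_n\in Y_0$. Then $y'j_{n'}=yj_nux_i(t)=zgu^w$, so
\[
\rho(z,zgu^w)\le\rho(y'j_n,y')+\rho(y',y'j_{n'})\le2\varepsilon.
\]
Now let $\varepsilon\to0$ and shrink $W$ to the identity. A limit point of the pairs $(z,g)$ in the compact set $Y_0\times\Omega$ is as required.

\emph{Step 3: conclusion.} View $\xi$ as a function on $G(\A)$, and let $M$ be its stabilizer under left translation. This is a closed subgroup containing $G(F)$. Write $z=G(F)h$. By Step~2, $\xi(hgh')=\xi(hh')$ for all $h'\in G(\A)$. Thus $hgh^{-1}$ is a non-trivial element of $M\cap G(F_w)$. This closed subgroup is normalized by $G(F)$, so it is normal in $G(F_w)$ by weak approximation.

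Write $G=\Res_{F'/F}G'$, so that $G(F_w)=\prod_{w'\mid w}G'(F'_{w'})$. The factors have trivial centre, so taking commutators shows that $M$ meets one of them non-trivially. By simplicity, $M$ contains the image of $\tilde G'(F'_{w'})$ for this $w'$. By strong approximation, $M\supset G(\A)^+$. Since $G(\A)^+$ is normal, $\xi$ is also invariant under it on the right.
\end{proof}

\subsection{Decay on average}

\begin{prop}\label{prop:decay}
Suppose that $L$ is saturated. Let $\Phi\in L^2(Y)$ be fixed by $K$, and let $\Psi\in L^2(Y)$ be orthogonal to all vectors fixed by $G(\A)^+$. Then
\[
\int|\langle g\Psi,\Phi\rangle|\dd\nu_B(g)\to0,\qquad B\to\infty.
\]
\end{prop}

\begin{proof}
Let $v_1,v_2,\dots$ be the good places which split completely in $E$, so that $\sum_n1/q_{v_n}=\infty$. Let $\mu=\prod_n\mu_{v_n}$ be the product measure on the unrestricted product $\prod_nG(F_{v_n})$. Denote by $P_{n,g}$ the orthogonal projection onto the vectors fixed by $g_v^{-1}K_vg_v$ for $v=v_1,\dots,v_n$. The vector $g^{-1}\Phi$ is one of these, so
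\[
|\langle g\Psi,\Phi\rangle|=|\langle\Psi,g^{-1}\Phi\rangle|\le\|P_{n,g}\Psi\|\,\|\Phi\|.
\]
The right side is a bounded locally constant function of $g_{v_1},\dots,g_{v_n}$. By Corollary~\ref{cor:volume}(2), for every $n$,
\[
\limsup_{B\to\infty}\int|\langle g\Psi,\Phi\rangle|\dd\nu_B(g)\le\|\Phi\|\int\|P_{n,g}\Psi\|\dd\mu(g).
\]
As $n\to\infty$, the $P_{n,g}$ decrease to the projection onto the vectors fixed by all the groups $g_{v_n}^{-1}K_{v_n}g_{v_n}$. By dominated convergence, it suffices to show that for $\mu$-almost every $g$, each such vector $\xi$ is fixed by $G(\A)^+$.

Let $G_1$ be an $F$-simple factor of $G$. By saturation it contributes some $\beta\in\alpha\in\cA(L)$. For $v=v_n$, Lemma~\ref{lem:volume}(2) gives $\mu_v\{\bn_v=m_\beta\be_\beta\}\sim1/q_v$. By the Borel--Cantelli lemma, the $G_1$-component of $g_v$ is almost surely non-integral for infinitely many $v=v_n$.

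At such a place, use the Cartan decomposition to write this component as $k't k$, with $k,k'\in G_1(\cO_v)$ and $t$ a non-integral element of the split maximal torus. As $G_1$ is adjoint, some root takes a value $\tau$ at $t$ with $|\tau|_v<1$. If $x$ is the corresponding root subgroup, then
\[
k^{-1}t^{-1}x(1)tk=k^{-1}x(\tau^{-1})k
\]
is a non-integral element of $G_1(F_v)\cap g_v^{-1}K_vg_v$. All these elements fix $\xi$. The space $Y$ is the product of the adelic quotients of the simple factors, so we may apply Theorem~\ref{thm:ergodic} for $G_1$ to almost every slice of $\xi$. It shows that $G_1(\A)^+$ fixes $\xi$. This holds for each simple factor, which completes the proof.
\end{proof}

\section{The asymptotic formula}\label{sec:count}

\begin{thm}\label{thm:saturated}
If $L$ is saturated, then $N(B)\sim cB^a(\log B)^{b-1}$ with $c>0$ given by \eqref{eq:c}.
\end{thm}

\begin{proof}
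Let $r>1$, take $U$ from Lemma~\ref{lem:invariance}, and put
\[
\Phi(G(F)h)=\frac{\#\{\gamma\in G(F):\gamma h\in U\}}{\vol U},\qquad I(B)=\int_{H(g)\le B}\delta(g)\langle g\Phi,\Phi\rangle\dd g.
\]
The function $\Phi$ is bounded, is fixed by $K$, has integral $1$, and is supported on $G(F)\backslash G_K$. Unfolding gives
\[
I(B)=\frac1{(\vol U)^2}\int_{U\times U}\#\{\gamma\in G(F):\delta(u^{-1}\gamma u')=1,\ H(u^{-1}\gamma u')\le B\}\dd u\dd u',
\]
and hence
\begin{equation}\label{eq:sandwich}
I(B/r)\le N(B)\le I(rB).
\end{equation}

Write $\Phi=|Q|\mathbf 1_{G_K}+\Psi$. Then $\Psi$ is fixed by $K$ and has integral zero on each fibre of $Y\to Q$. These fibres are the orbits of $G(\A)^+K$, so the average over $K$ of a $G(\A)^+$-fixed vector is constant on each of them. Therefore $\Psi$ is orthogonal to all $G(\A)^+$-fixed vectors. Since
\[
\langle g\Phi,\Phi\rangle=|Q|\mathbf 1_{G_K}(g)+\langle g\Psi,\Phi\rangle,
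\]
Proposition~\ref{prop:decay} and Corollary~\ref{cor:volume} give
\[
I(B)=|Q|\,V_K(B)+o(V(B))\sim cB^a(\log B)^{b-1}.
\]
Insert this in \eqref{eq:sandwich} and let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the number of $F$-simple factors, with the general local conditions of Section~\ref{sec:conditions}. By Theorem~\ref{thm:saturated} we may assume that $L$ is not saturated. Write $G=G_1\times G_2$ and $X=X_1\times X_2$, where $G_1$ is the product of the simple factors which contribute to $\cA(L)$. The restriction of $L$ to $X_1$ is saturated, with the same exponents $a$ and $b$. Its restriction to $X_2$ has first exponent less than $a$.

Let $H_i$ be the restriction of $H$ to $G_i$. Then $H\asymp H_1H_2$, since both are heights for $L$. Define $G_i(F)_\epsilon$ by the usual conditions at good places and by the projections of the sets $X(F_v)_\epsilon$ at the finite places of $S_0$. These projections are open, closed and non-empty. By induction, $G_2(F)_\epsilon$ is non-empty and
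\[
\sum_{\gamma\in G_2(F)_\epsilon}H_2(\gamma)^{-a}<\infty.
\]

We have $N(B)=\sum_{\gamma\in G_2(F)_\epsilon}N_\gamma(B)$, where $N_\gamma$ counts the points in the fibre $X_1\times\{\gamma\}$. This fibre inherits a smooth adelic metric and non-empty local conditions. At good places they are the usual ones, because $\cM$ is a product over the simple factors. So Theorem~\ref{thm:saturated} gives $N_\gamma(B)\sim c_\gamma B^a(\log B)^{b-1}$ with $c_\gamma>0$.

The points counted by $N_\gamma(B)$ project to points of $G_1(F)_\epsilon$ with $H_1\ll B/H_2(\gamma)$. Since heights are bounded below, the same theorem gives
\[
N_\gamma(B)\ll H_2(\gamma)^{-a}B^a(\log B)^{b-1},
\]
uniformly in $\gamma$ and $B\ge2$. Dominated convergence now proves the theorem, with $c=\sum_\gamma c_\gamma$.
\end{proof}

\begin{rem}
Saturation cannot be dropped from Theorem~\ref{thm:saturated}, as noted for rational points in \cite[Section~1.4]{GMO}. It is also needed in the integral formula for $c$ in \cite[Theorem~7.1]{CLTT}. Indeed, take all $m_\alpha=1$ and $H=H_1H_2$, so that $c$ is proportional to $\sum_\gamma H_2(\gamma)^{-a}$. Multiply an archimedean factor of $H_2$ by a smooth function with values in $[1/2,1]$, equal to $1/2$ at the identity and to $1$ outside a small neighbourhood of it. The sum grows by at least a fixed amount, while \eqref{eq:c} changes arbitrarily little.
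\end{rem}

\section{The leading constant}\label{sec:constant}

\subsection{The prediction}
Assume that \eqref{eq:standard} holds. We recall the constant of \cite[Conjecture~8.3]{CLTT}. As in that paper's treatment of wonderful compactifications, components with $m_\alpha=1$ count as part of the orbifold boundary.

Put $X_L=X\setminus\bigcup_{\alpha\notin\cA(L)}D_\alpha$. Let $\Br_L\subset\Br_eG$ consist of the classes whose residue along $D_\alpha$ is killed by $m_\alpha$ for every $\alpha\in\cA(L)$. This is the algebraic Campana Brauer group modulo constants. Choose adelic metrics on $K_X$ and $D_\epsilon$, and let $\tau_v=|\omega|_v/\|\omega\|_v$ be the local Tamagawa measures, formed with additive measures giving $\A/F$ volume $1$. For $\fb\in\Br_L$ put
\[
\hat\tau(\fb)=L^*(1,\Pic\bar X_L)\prod_vL_v(1,\Pic\bar X_L)^{-1}\int_{G(F_v)_\epsilon}\frac{e^{2\pi i\inv_v\fb(g)}H_v(D_\epsilon,g)}{H_v(aL+K_X+D_\epsilon,g)}\dd\tau_v.
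\]
Here $L^*$ denotes the leading Laurent coefficient, and $L_v=1$ at archimedean places. Finally, let $\Lambda^*$ be the dual of the image of the effective cone of $X$ in $\Pic(X_L)_{\mathbb R}$, and put
\[
\alpha_L=\prod_{\alpha\in\cA(L)}\frac1{m_\alpha}\cdot\int_{\Lambda^*}e^{-\langle L,x\rangle}\dd x.
\]
The measure gives the dual lattice of $\Pic X_L$ covolume $1/|\Pic(X_L)_{\mathrm{tors}}|$, which is the normalization implicit in \cite[Section~8.4]{CLTT}. The prediction is made for \emph{adjoint rigid} $L$, meaning that $aL+K_X+D_\epsilon$ has Iitaka dimension zero.

\subsection{Verification}

\begin{thm}\label{thm:constant}
Assume \eqref{eq:standard}. If $L$ is saturated, and in particular if $L$ is adjoint rigid, then
\[
c=\frac{\alpha_L}{a(b-1)!}\sum_{\fb\in\Br_L}\hat\tau(\fb),
\]
and only finitely many terms are non-zero.
\end{thm}

\begin{proof}
If a simple factor contributes nothing to $\cA(L)$, then $aL+K_X+D_\epsilon$ dominates the pull-back of a big divisor on the compactification of that factor. So adjoint rigid bundles are saturated, and $c$ is given by \eqref{eq:c}.

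An automorphic character $\chi\notin\hat Q$ is non-trivial on $K$, so $Z(s,\chi)=0$ by Lemma~\ref{lem:invariance}. We may therefore extend the finite sum \eqref{eq:c} over all automorphic characters. By Proposition~\ref{prop:Euler} and \eqref{eq:standard}, the term of $\chi$ vanishes unless the corresponding class $\fb$ lies in $\Br_L$. For $\fb\in\Br_L$, the same proposition gives
\begin{equation}\label{eq:limit}
\lim_{s\to a}(s-a)^bZ(s,\chi)=\prod_{\alpha\in\cA(L)}\frac{\zeta^*_{F_\alpha}(1)}{m_\alpha\lambda_\alpha}\cdot\prod_v\frac{Z_v(a,\chi)}{\prod_{\alpha\in\cA(L)}\zeta_{F_\alpha,v}(1)},
\end{equation}
where $F_\alpha$ is the field of definition of a geometric component of $D_\alpha$. It remains to identify \eqref{eq:limit} with $\alpha_L\hat\tau(\fb)$.

The exact sequence $0\to\Z^{\cA(L)}\to\Pic X_L\to\Pic G\to0$ and its analogue over $\bar F$ give
\[
\alpha_L=\frac1{|\Pic G|}\prod_{\alpha\in\cA(L)}\frac1{m_\alpha\lambda_\alpha},\qquad L(s,\Pic\bar X_L)=\prod_{\alpha\in\cA(L)}\zeta_{F_\alpha}(s).
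\]
Since $H_v(K_X,\cdot)=\|\omega\|_v^{-1}$, the local integral in $\hat\tau(\fb)$ equals $\int\delta_v\chi_vH_v^{-a}|\omega|_v$. Finally, the Tamagawa number of an adjoint group is $|\Pic G|$, by \cite[Corollaire~5.4, Th\'eor\`eme~10.1]{San} and the theorem that simply connected groups have Tamagawa number $1$ (see \cite[Section~5.3]{PR}). Thus $\mathrm dg=|\Pic G|^{-1}\prod_v|\omega|_v$, and \eqref{eq:limit} equals $\alpha_L\hat\tau(\fb)$.
\end{proof}

\begin{thebibliography}{PSTV21}

\bibitem[BT98]{BT} V.~Batyrev and Yu.~Tschinkel, \emph{Tamagawa numbers of polarized algebraic varieties}, Ast\'erisque \textbf{251} (1998).

\bibitem[CT10]{CT} A.~Chambert-Loir and Yu.~Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math. \textbf{2} (2010).

\bibitem[CLTT24]{CLTT} D.~Chow, D.~Loughran, R.~Takloo-Bighash and S.~Tanimoto, \emph{Campana points on wonderful compactifications}, arXiv:2403.14433.

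\bibitem[DP83]{DP} C.~De~Concini and C.~Procesi, \emph{Complete symmetric varieties}, in Invariant Theory, Lecture Notes in Math. \textbf{996}, Springer, 1983.

\bibitem[Del54]{Del} H.~Delange, \emph{G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954).

\bibitem[DRS93]{DRS} W.~Duke, Z.~Rudnick and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993).

\bibitem[EM93]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993).

\bibitem[EO06]{EO} A.~Eskin and H.~Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems \textbf{26} (2006).

\bibitem[FMT89]{FMT} J.~Franke, Yu.~Manin and Yu.~Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989).

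\bibitem[GMO08]{GMO} A.~Gorodnik, F.~Maucourant and H.~Oh, \emph{Manin's and Peyre's conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008).

\bibitem[GO11]{GO} A.~Gorodnik and H.~Oh, \emph{Rational points on homogeneous varieties and equidistribution of adelic periods}, with an appendix by M.~Borovoi, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem[GTT15]{GTT} A.~Gorodnik, R.~Takloo-Bighash and Yu.~Tschinkel, \emph{Multiple mixing for adele groups and rational points}, Eur. J. Math. \textbf{1} (2015).

\bibitem[LTT20]{LTT} D.~Loughran, R.~Takloo-Bighash and S.~Tanimoto, \emph{Zero-loci of Brauer group elements on semi-simple algebraic groups}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem[Moe25]{Moe} B.~Moerman, \emph{Manin's conjecture for $\mathcal M$-points}, arXiv:2512.07654.

\bibitem[Oh02]{Oh} H.~Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. \textbf{113} (2002).

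\bibitem[Pey95]{Pey} E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995).

\bibitem[PSTV21]{PSTV} M.~Pieropan, A.~Smeets, S.~Tanimoto and A.~V\'arilly-Alvarado, \emph{Campana points of bounded height on vector group compactifications}, Proc. Lond. Math. Soc. (3) \textbf{123} (2021).

\bibitem[PR94]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rat82]{Rat82} M.~Ratner, \emph{Factors of horocycle flows}, Ergodic Theory Dynam. Systems \textbf{2} (1982).

\bibitem[Rat83]{Rat83} M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. (2) \textbf{118} (1983).

\bibitem[San81]{San} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. \textbf{327} (1981).

\bibitem[STT07]{STT} J.~Shalika, R.~Takloo-Bighash and Yu.~Tschinkel, \emph{Rational points on compactifications of semi-simple groups}, J. Amer. Math. Soc. \textbf{20} (2007).

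\bibitem[SS24]{SS} A.~Shute and S.~Streeter, \emph{Semi-integral points of bounded height on toric varieties}, preprint, 2024.

\bibitem[Str22]{Str} S.~Streeter, \emph{Campana points and powerful values of norm forms}, Math. Z. \textbf{301} (2022).

\bibitem[TTT26]{TTT} R.~Takloo-Bighash, S.~Tanimoto and Yu.~Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.

\bibitem[Tit64]{Tits} J.~Tits, \emph{Algebraic and abstract simple groups}, Ann. of Math. (2) \textbf{80} (1964).

\end{thebibliography}

\end{document}
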